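\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\begin{document}

\title{Divergent Double-Bracket Flows with Application to the Aluthge
Iteration in $\mathrm{II}_1$ Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The iterated Aluthge transforms of a matrix converge to a normal matrix, and
so does the double-bracket flow $\partial_tT_t=[[T_t^*,T_t],T_t]$. We show
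that both statements fail in von Neumann algebras with a finite trace, which
answers a question going back to Dykema and Schultz. Every $\mathrm{II}_1$
factor contains invertible operators, arbitrarily close to the identity, whose
Aluthge iterates have no limit, even in the weak operator topology. It also
contains operators whose flow has no such limit. The examples lie in the CAR
algebra. By contrast, the $*$-moments always converge. The construction
exploits two features shared with the elliptic flow of Bru and M\'etraud: operator
inequalities are conserved by a linear contractive evolution, and the dynamics
of quadratic operators on a Fock space reduces to the one-particle space.
\end{abstract}

\tableofcontents

\section{Introduction}

Many non-linear evolutions on spaces of operators are designed to bring an
operator to a normal form without changing its spectrum. For matrices, their
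convergence is proven by using compactness, analyticity and gaps between
eigenvalues. Much less is known when the spectrum is continuous, even if a
trace provides a Lyapunov function.

We are concerned with two such evolutions. The first is the double-bracket
flow
\begin{equation}
\partial_tT_t=\left[[T_t^*,T_t],T_t\right],\qquad T_{t=0}\doteq T,\qquad
t\in[0,\infty),\label{flow}
\end{equation}
a relative of the Brockett--Wegner flow \cite{Brockett,Wegner,BB}. It was
considered in $\mathrm{II}_1$ factors by Haagerup \cite{Haagerup}. The second
is the iteration of the Aluthge transform \cite{Aluthge},
\begin{equation}
\Delta(T)\doteq|T|^{1/2}U|T|^{1/2},\label{aluthge}
\end{equation}
where $T=U|T|$ is the polar decomposition. Both preserve the spectrum and, in
the presence of a faithful finite trace, their fixed points are the normal
operators.

Jung, Ko and Pearcy \cite{JKP} conjectured that the sequence
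$(\Delta^j(T))_{j\geq0}$ always converges. This is false on general Hilbert
spaces, where weighted shifts give counterexamples \cite{CJL}. It is true for
matrices, by a theorem of Antezana, Pujals and Stojanoff \cite{APS1,APS2}.
Izumi \cite{Izumi} recently proved convergence for a family of matrix flows
which contains (\ref{flow}) and a continuous version of (\ref{aluthge}).

Von Neumann algebras with a finite trace lie between these two situations.
Dykema and Schultz \cite{DS} showed that weighted shifts are no obstacle
there. If $U$ implements an automorphism of the von Neumann algebra generated
by $|T|$, an ergodic theorem forces $\Delta^j(T)$ to converge strongly to a
normal operator having the Brown measure of $T$. Their work raises the
following question:
\begin{quote}
\emph{Do the Aluthge iterates of every element of a $\mathrm{II}_1$ factor
converge in the strong operator topology?}
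\end{quote}
To our knowledge it has remained open, as has its counterpart for
(\ref{flow}).

We prove that the answer is negative in both cases, even for the weak operator
topology. The orbits we construct become asymptotically normal and their
$*$-moments converge, but they keep rotating, more and more slowly.

The method has parallels in the analysis by Bru and M\'etraud \cite{BM} of an
elliptic flow that diagonalizes fermionic quadratic Hamiltonians; see
\cite{BBmemo} for its bosonic predecessor. Two features are shared. First,
suitable auxiliary operators solve a \emph{linear} non-autonomous equation
with contractive evolution, so that operator inequalities hold for all times.
We apply this to intertwiners between two orbits. Errors then grow linearly in
time, whereas Gr\"onwall's lemma would give an exponential bound that is
useless here. Second, a double-bracket flow of quadratic operators on a Fock
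space is equivalent to a flow on the one-particle space. This provides
explicit orbits that start arbitrarily close to a normal matrix and still
travel a fixed distance. The new steps are a dimension-free lemma joining such
orbits to one another, and a way of joining infinitely many of them so that
their displacements add up.

Our main results are Theorems \ref{thm flow} (ii) and \ref{thm aluthge} (ii).
Section \ref{sec results} states them, together with their consequence for
matrices. All proofs are collected in Section \ref{sec tech}.

\section{The Double-Bracket Flow\label{sec results}}

\subsection{Notation and Preliminary Definitions}

The algebra of complex $d\times d$ matrices is $\M_d$, the identity is $\one$
and the operator norm is $\|\cdot\|$. The normalized trace of $\M_d$, or of a
$\mathrm{II}_1$ factor $\mathcal M$, is denoted by $\tau$, and
$\|A\|_2\doteq\tau(A^*A)^{1/2}$. On $\M_d$ one has
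$\|A\|_2\leq\|A\|\leq\sqrt d\,\|A\|_2$. We write $A=\re A+i\im A$ with
$\re A$ and $\im A$ self-adjoint, and
\[
A\boxplus B\doteq A\otimes\one+\one\otimes B .
\]
The \emph{law} of a family of commuting normal matrices is the uniform
probability measure on their joint eigenvalues, counted with multiplicity. We
identify $\mathbb C$ with $\mathbb R^2$.

The CAR algebra $\mathfrak A$ is the norm closure of $\bigcup_k\M_{2^k}$,
where $A$ is identified with $A\otimes\one$. Every $\mathrm{II}_1$ factor
$\mathcal M$ contains a unital copy of $\mathfrak A$, on which $\tau$
restricts to the unique tracial state. We fix such a copy.

The Brown measure \cite{Brown} of $T\in\mathcal M$ is the unique compactly
supported probability measure $\mu_T$ such that
\begin{equation}
\tau(\ln|T-z|)=\int\ln|w-z|\,\dd\mu_T(w),\qquad z\in\mathbb C.\label{brown}
\end{equation}
The $*$-moments of $T$ are the traces of the words in $T$ and $T^*$.

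\subsection{Well-Posedness and Conserved Inequalities}

Let $\Phi_t(T)\doteq T_t$ be the solution to (\ref{flow}), and define $V_t(T)$
by the linear equation
\[
\partial_tV_t(T)=[T_t^*,T_t]\,V_t(T),\qquad V_0(T)\doteq\one .
\]

\begin{theorem}[Well-posedness of the flow -- Transport of intertwiners]
\label{thm transport}\mbox{}\newline
In any unital $C^*$-algebra, (\ref{flow}) has a unique global solution, and
$\Phi_t(T)=V_t(T)TV_t(T)^{-1}$. If $Yg=gX$ then
$t\mapsto\|V_t(Y)gV_t(X)^{-1}\|$ is non-increasing.
\end{theorem}

\begin{proof}
This is Step 1 in the proof of Lemma \ref{lem transport}.
\end{proof}

For invertible $g$, the theorem applies to $g^{-1}$ as well. Hence any
inequality $a\one\leq g^*g\leq b\one$ is conserved. This plays the role of the
elliptic inequalities of \cite{BM}.

\subsection{Asymptotics of the Flow}

\begin{theorem}[Asymptotics of the flow in $\mathrm{II}_1$ factors]
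\label{thm flow}\mbox{}\newline
Let $\mathcal M$ be any $\mathrm{II}_1$ factor.
\begin{enumerate}
\item[\emph{(i)}] For every $T\in\mathcal M$, the $*$-moments of $\Phi_t(T)$
converge, as $t\to\infty$, to those of a normal operator with distribution
$\mu_T$.
\item[\emph{(ii)}] For every sufficiently small $\varrho>0$, there are $T$ and
$x=x^*$ in $\mathfrak A\subseteq\mathcal M$ with $\|T\|\leq2\varrho$,
$\|x\|\leq1$ and
\[
\liminf_{t\to\infty}\im\tau(x\Phi_t(T))\leq-\frac\varrho8,\qquad
\limsup_{t\to\infty}\im\tau(x\Phi_t(T))\geq\frac\varrho8 .
\]
In particular, $\Phi_t(T)$ has no limit in the weak operator topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) is Proposition \ref{prop law}, and (ii) follows from Theorem
\ref{thm divergent}. For the last sentence, note that the orbit is bounded and
that $\tau(x\,\cdot)$ is weakly continuous on bounded sets.
\end{proof}

\subsection{Application to the Aluthge Iteration}

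In logarithmic coordinates, the Aluthge transform has all the properties of
the flow that our construction uses. This answers the question of the
introduction.

\begin{theorem}[Asymptotics of the Aluthge iteration in $\mathrm{II}_1$ factors]
\label{thm aluthge}\mbox{}\newline
Let $\mathcal M$ be any $\mathrm{II}_1$ factor.
\begin{enumerate}
\item[\emph{(i)}] For every $T\in\mathcal M$, the $*$-moments of $\Delta^j(T)$
converge, as $j\to\infty$, to those of a normal operator with distribution
$\mu_T$.
\item[\emph{(ii)}] For every sufficiently small $\varrho>0$, there are $T$ and
$x=x^*$ in $\mathfrak A\subseteq\mathcal M$ with $\|T-\one\|\leq3\varrho$,
$\|x\|\leq1$ and
\[
\liminf_{j\to\infty}\im\tau(x\Delta^j(T))\leq-\frac\varrho{12},\qquad
\limsup_{j\to\infty}\im\tau(x\Delta^j(T))\geq\frac\varrho{12}.
\]
In particular, $\Delta^j(T)$ has no limit in the weak operator topology.
\end{enumerate}
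\end{theorem}

\begin{proof}
Assertion (i) is again Proposition \ref{prop law}. For (ii), take $G$ and $x$
from Theorem \ref{thm divergent}, in which $\varrho\leq1/96$, and set
$T\doteq\e^G$. By (\ref{coordinates}), $\Delta^j(T)=\e^{A_j}$ with
$A_j\doteq\Psi^j(G)$, and $\|A_j\|\leq2\varrho$ by Lemma \ref{lem transport}.
It remains to use $\|\e^{A_j}-\one-A_j\|\leq4\varrho^2\leq\varrho/24$.
\end{proof}

We claim no priority for Assertions (i), which are included to show what
survives of the matrix theory. They are short consequences of a deep theorem
of Haagerup and Schultz \cite{HS}, and the use of (\ref{flow}) to reach the
Brown measure goes back to \cite{Haagerup}.

Assertions (ii) also show that the convergence theorems for matrices cannot be
made uniform in the dimension, even if one only counts oscillations.

\begin{corollary}[Oscillations of matrix orbits]\mbox{}\newline
There is $c>0$ such that, for every $k\in\mathbb N$, some invertible matrix
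$T$ with $\|T\|\leq2$ and some integers $j_0<\dots<j_k$ satisfy
\[
\|\Delta^{j_l}(T)-\Delta^{j_{l-1}}(T)\|_2\geq c,\qquad l=1,\dots,k .
\]
The same holds with $\Phi_j$ in place of $\Delta^j$.
\end{corollary}

\begin{proof}
Fix $\varrho$ and approximate the operators of Assertions (ii) in norm by
invertible matrices. Each of the maps $\Delta^j$ and $\Phi_j$ is norm
continuous near these operators.
\end{proof}

\section{Technical Results\label{sec tech}}

We treat the two evolutions together. For an element $G$ of a unital
$C^*$-algebra, let
\[
\gamma(G)\doteq V_1(G)\quad\text{(Case F)}\qquad\text{or}\qquad
\gamma(G)\doteq|\e^G|^{1/2}\quad\text{(Case A)},
\]
and set $\Psi(G)\doteq\gamma(G)G\gamma(G)^{-1}$. Since
$\Delta(S)=|S|^{1/2}S|S|^{-1/2}$ for invertible $S$,
\begin{equation}
\Psi^j(G)=\Phi_j(G)\quad\text{(Case F)},\qquad
\exp\Psi^j(G)=\Delta^j(\e^G)\quad\text{(Case A)}.\label{coordinates}
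\end{equation}
All statements below hold in both cases. The letter $K$ denotes absolute
constants, which may change from line to line. No constant depends on the size
of the matrices unless this is indicated.

\subsection{Transport of Intertwiners}

The maps $\gamma$ and $\Psi$ commute with unital $*$-homomorphisms, hence with
unitary conjugations and direct sums. If $N$ is normal then $\gamma(N)$ is a
function of $N$ and $\Psi(N)=N$. For $z\in\mathbb C$, $\gamma(G+z)$ equals
$\gamma(G)$ in Case F and $\e^{\re z/2}\gamma(G)$ in Case A. Therefore, for
any diagonal matrix $\Lambda$,
\begin{equation}
\Psi(G\boxplus\Lambda)=\Psi(G)\boxplus\Lambda.\label{translation}
\end{equation}

\begin{lemma}[Contractivity]\label{lem transport}\mbox{}\newline
If $Yg=gX$ then $g'\doteq\gamma(Y)g\gamma(X)^{-1}$ satisfies
$\Psi(Y)g'=g'\Psi(X)$ and $\|g'\|\leq\|g\|$. In particular,
$\|\Psi(G)\|\leq\|G\|$.
\end{lemma}

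\begin{proof}
The intertwining relation is immediate, and the last claim is the case
$X=Y=g=G$.

\step{1} Consider Case F. A unique local solution to (\ref{flow}) exists by
Picard's theorem. The derivative of $V_t(T)^{-1}T_tV_t(T)$ vanishes, so
$T_t=V_t(T)TV_t(T)^{-1}$. As long as both orbits exist, put
\[
Z_t\doteq\begin{pmatrix}\Phi_t(Y)&0\\0&\Phi_t(X)\end{pmatrix},\qquad
\hat g_t\doteq\begin{pmatrix}0&V_t(Y)gV_t(X)^{-1}\\0&0\end{pmatrix}.
\]
Then $[Z_t,\hat g_t]=0$. With $A_t\doteq\re Z_t$ and $B_t\doteq\im Z_t$, the
Jacobi identity gives
\begin{align*}
\partial_t\hat g_t=[[Z_t^*,Z_t],\hat g_t]
&=-[Z_t,[Z_t^*,\hat g_t]]-[Z_t^*,[Z_t,\hat g_t]]\\
&=-2[A_t,[A_t,\hat g_t]]-2[B_t,[B_t,\hat g_t]].
\end{align*}
For $A=A^*$ and $s\geq0$, the map $\exp(-s[A,[A,\cdot\,]])$ is a Gaussian
average of conjugations by the unitaries $\e^{iyA}$, and thus a contraction.
The generator above is bounded and norm continuous in $t$. By the product
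formula, its evolution family is contractive. So $\|\hat g_t\|$ is
non-increasing. The choice $X=Y=g=T$ gives $\|T_t\|\leq\|T\|$, which excludes
a blow-up.

\step{2} In Case A we use interpolation, as is customary for the Aluthge
transform \cite{Wang}. The function $z\mapsto|\e^Y|^zg|\e^X|^{-z}$ is entire
and bounded on the strip $0\leq\re z\leq1$. Its norm equals $\|g\|$ for
$\re z=0$ and $\|\e^Yg\e^{-X}\|=\|g\|$ for $\re z=1$. The three-lines theorem
at $z=1/2$ concludes the proof.
\end{proof}

For $X\in\M_d$ and invertible $g\in\M_d$, let
\[
\mathcal G_X(g)\doteq\gamma(gXg^{-1})\,g\,\gamma(X)^{-1}.
\]
For $h=h^*$, define a unitary $U_X(h)$ and a self-adjoint $F_X(h)$ by the
polar decomposition $\mathcal G_X(\e^h)=U_X(h)\e^{F_X(h)}$. Note that
$U_X(0)=\one$, $F_X(0)=0$ and $\mathcal G_X(ug)=u\mathcal G_X(g)$ for unitary
$u$. If $X_j=\Psi^j(X)$, the sequence
$Y_j\doteq u_j\e^{h_j}X_j\e^{-h_j}u_j^*$ is therefore an orbit of $\Psi$
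whenever
\begin{equation}
h_{j+1}=F_{X_j}(h_j),\qquad u_{j+1}=u_jU_{X_j}(h_j).\label{recursion}
\end{equation}
Lemma \ref{lem transport}, applied to $\e^h$ and to $\e^{-h}$, yields
\begin{equation}
\|F_X(h)\|\leq\|h\|.\label{max principle}
\end{equation}

\subsection{Local Analysis -- Orbits Near a Normal Matrix}

Let $N\in\M_d$ be normal with eigenvalues $\nu_1,\dots,\nu_d$. Given a
function $f$, we denote by $f[N]$ the map
$(h_{ab})\mapsto(f(\nu_a-\nu_b)h_{ab})$, written in an orthonormal eigenbasis
of $N$. It preserves self-adjointness if $f(-w)=\overline{f(w)}$. Define
\[
m(w)\doteq\e^{-2|w|^2}\quad\text{(Case F)},\qquad
m(w)\doteq\frac{1+\e^{-i\im w}}{2\cosh(\re w/2)}\quad\text{(Case A)}.
\]
In both cases $m$ is smooth, $m(-w)=\overline{m(w)}$, and
\begin{equation}
\e^{-2}\leq|m(w)|\leq1-|w|^2/20,\qquad|w|\leq1.\label{symbol}
\end{equation}
In Case A, $|m|$ is the contraction rate found in \cite{APS1}.

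\begin{lemma}[Dimension-free regularity]\label{lem local}\mbox{}\newline
There is $r_*\in(0,1/32]$ such that the following holds in every $\M_d$.
\begin{enumerate}
\item[\emph{(i)}] On the ball $\|G\|\leq2r_*$, one has
$\|\Psi(G)-G\|\leq K\|G\|^2$, and $\Psi-\mathrm{id}$ is Lipschitz with
constant $1/2$.
\item[\emph{(ii)}] For $\|X\|\leq2r_*$ and $\|h\|\leq r_*$, the first and
second derivatives of $(X,h)\mapsto F_X(h)$ and $(X,h)\mapsto U_X(h)$ are
bounded by $K$.
\item[\emph{(iii)}] If $N$ is normal then the derivative of $F_N$ at $h=0$ is
$m[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $G^*$ by an independent variable $G^\sharp$. In Case A, $\gamma(G)$
becomes $(\e^{G^\sharp}\e^G)^{1/4}$. In Case F, $\gamma(G)$ and $\gamma(G)^*$
become time-one solutions to a polynomial system of differential equations.
These functions are holomorphic and close to $\one$ on a ball about $0$ whose
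radius does not depend on $d$, since only the submultiplicativity of the norm
is involved. Consequently, $\Psi$, $F=\frac12\ln(\mathcal G^*\mathcal G)$ and
$U=\mathcal G\e^{-F}$ also have uniformly bounded holomorphic extensions to
such a ball. Cauchy's estimates give (ii). They also give (i), because
$\Psi(0)=0$ and the derivative of $\Psi$ at $0$ is the identity.

We turn to (iii). In Case F, $g_t\doteq V_t(\e^hN\e^{-h})\e^h$ solves
$\partial_tg_t=[Y_t^*,Y_t]g_t$ with $Y_t=g_tNg_t^{-1}$. The linearized
equation is $\partial_tk=[N^*,[k,N]]+[N^*,[k,N]]^*$. For self-adjoint $k$ it
reads $\partial_tk_{ab}=-2|\nu_a-\nu_b|^2k_{ab}$, as required.

In Case A, put $S\doteq\e^N$, $P\doteq|S|$, $H\doteq\e^{2h}$ and
$R\doteq\e^h|\e^hS\e^{-h}|\e^h$. Then
\begin{equation}
RH^{-1}R=S^*HS,\qquad\e^{2F_N(h)}=P^{-1/2}RP^{-1/2}.\label{mean}
\end{equation}
Differentiating at $H=\one$, $R=P$ gives
$\dot RP+P\dot R=P\dot HP+S^*\dot HS$. Solving this entrywise yields the
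multiplier $m$.
\end{proof}

We call $(G,N)$ a \emph{regular pair}, with constants $B,\omega>0$, if
$\|G\|\leq r_*$, $N$ is normal, and there are invertible matrices $g_j$ with
\[
G=g_0Ng_0^{-1},\qquad g_{j+1}=\mathcal G_N(g_j),\qquad
\|g_j^{\pm1}-\one\|\leq B\e^{-\omega j},\qquad j\geq0 .
\]
In this situation $\Psi^j(G)=g_jNg_j^{-1}\to N$ and $\|N\|\leq\|G\|$. We need
two simple facts.
\begin{enumerate}
\item[(R1)] If $(G,N)$ is regular and $\Lambda$ is diagonal with
$\|G\|+\|\Lambda\|\leq r_*$, then $(G\boxplus\Lambda,N\boxplus\Lambda)$ is
regular with the \emph{same} constants. Indeed, one can use $g_j\otimes\one$.
\item[(R2)] If $\|G\|\leq r_*$ and $(\Psi^J(G),N)$ is regular for some $J$,
then $(G,N)$ is regular. Indeed, the sequence extends backwards by
$g_j\doteq\gamma(\Psi^j(G))^{-1}g_{j+1}\gamma(N)$.
\end{enumerate}

\begin{lemma}[Convergence in the presence of a gap]\label{lem gap}
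\mbox{}\newline
There is an absolute constant $c>0$ with the following property. Let
$N\in\M_d$ be normal, with distinct eigenvalues at distance at least
$\kappa\in(0,1]$ from each other. Let $Y=gNg^{-1}$ with $\|Y\|\leq r_*$ and
$\|g-\one\|\leq\delta\leq c\kappa^2/d$. Then $(Y,uNu^*)$ is a regular pair for
some unitary $u$ with $\|u-\one\|\leq Kd\kappa^{-2}\delta$.
\end{lemma}

\begin{proof}
Note that $\|N\|\leq\|Y\|$. Write $g=u_0\e^{h_0}$ and run (\ref{recursion})
with $X_j=N$. We have $\|u_0-\one\|\leq K\delta$ and, by (\ref{max principle}),
$\|h_j\|\leq2\delta$ for all $j$. Let $\mathcal E$ be the trace-preserving
conditional expectation onto the commutant of $N$, and set
$k_j\doteq h_j-\mathcal Eh_j$. Since $F_N(\mathcal Eh)=\mathcal Eh$ and
$U_N(\mathcal Eh)=\one$, Lemma \ref{lem local} gives
\[
\|h_{j+1}-\mathcal Eh_j-m[N]k_j\|\leq K\delta\|k_j\|,\qquad
\|u_{j+1}-u_j\|\leq K\|k_j\| .
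\]
As $\mathcal E(m[N]k_j)=0$, (\ref{symbol}) implies, for small $c$, that
\[
\|k_{j+1}\|_2\leq\left(1-\kappa^2/20+K\delta\sqrt d\right)\|k_j\|_2
\leq\left(1-\kappa^2/40\right)\|k_j\|_2 .
\]
Moreover, $\|\mathcal Eh_{j+1}-\mathcal Eh_j\|\leq K\delta\|k_j\|$. Hence
$u_j$ converges exponentially fast to a unitary $u$ obeying the stated bound,
and $h_j$ converges exponentially fast to some $h_\infty$ commuting with $N$.
The matrices $u_j\e^{h_j}\e^{-h_\infty}u^*$ show that $(Y,uNu^*)$ is regular.
\end{proof}

\subsection{Connection of Orbits -- No Spectral Gap}

Suppose that one orbit converges to $N$, while another one starts near $N$ and
leaves it slowly. The next result joins them with arbitrarily high polynomial
accuracy. Its proof is a variant of the Lyapunov--Perron method. No gap of $N$
is available, so we split the linearized dynamics with overlapping cutoffs and
work on a time interval of logarithmic length.

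\begin{proposition}[Connection of two orbits]\label{prop connect}
\mbox{}\newline
For all $B,\omega>0$ and $A\geq1$, there is $\eta_0>0$ such that the following
holds for every $\eta\in(0,\eta_0)$ and every $d$. Let $(G,N)$ be a regular
pair in $\M_d$ with constants $B,\omega$. Let $X\in\M_d$ satisfy
$\|\Psi^j(X)-N\|\leq\eta$ for $0\leq j\leq1/\eta$. Then there are
$G'\in\M_d$, $h=h^*\in\M_d$ and an integer $J\leq1/\eta$ such that
\[
\|G'-G\|\leq\eta^{1/2},\qquad\|h\|\leq\eta^A,\qquad
\Psi^J(G')=\e^h\Psi^J(X)\e^{-h}.
\]
\end{proposition}

\begin{proof}
Put $X_j\doteq\Psi^j(X)$, $M\doteq m[N]$ and
\[
\alpha\doteq\frac\omega2,\qquad\beta\doteq\frac\alpha{2A},\qquad
J\doteq\left\lceil\frac A\alpha\ln\frac1\eta\right\rceil .
\]
Below, $C$ denotes constants depending only on $B,\omega,A$. We have
$\e^{-\alpha J}\leq\eta^A$, $\e^{\beta J}\leq C\eta^{-1/2}$ and, for small
$\eta$, $J\leq1/\eta$.

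\step{1} Let $f$ be smooth and supported in the unit disc. By Fourier
inversion, $f[N]$ is an integral of conjugations by the unitaries
$\exp(iy_1\re N+iy_2\im N)$. Its norm on $(\M_d,\|\cdot\|)$ is thus at most
$K\|\hat f\|_{L^1}\leq K\|f\|_{C^2}$.

Choose a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ below
$\alpha+\beta/3$ and to $1$ above $\alpha+2\beta/3$. Define
\[
\Pi_+\doteq\left(\chi(-\ln|m|)\right)[N],\qquad\Pi_-\doteq\mathrm{id}-\Pi_+ .
\]
These maps commute with $M$ and preserve self-adjointness. Differences of
eigenvalues of $N$ have modulus less than $1/2$. We may therefore multiply all
symbols by a fixed cutoff supported in the unit disc. By (\ref{symbol}), the
symbols of $M^j\Pi_+$ and $M^{-j}\Pi_-$ then have $C^2$-norms at most
$C(1+j)^2\e^{-(\alpha+\beta/3)j}$ and $C(1+j)^2\e^{(\alpha+2\beta/3)j}$,
respectively. Hence
\begin{equation}
\|M^j\Pi_+\|\leq C\e^{-\alpha j},\qquad
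\|M^{-j}\Pi_-\|\leq C\e^{(\alpha+\beta)j},\qquad j\geq0.\label{dichotomy}
\end{equation}

\step{2} Write the matrices of the regular pair as
$g_j=\bar u_j\e^{\bar h_j}$. They obey (\ref{recursion}) with $N$ in place of
$X_j$, and $\|\bar h_j\|+\|\bar u_j-\one\|\leq C\e^{-2\alpha j}$. Let $j_0$ be
a large integer. We seek a solution to $h_{j+1}=F_{X_j}(h_j)$, $j_0\leq j<J$,
of the form $h_j=\bar h_j+k_j$. This means that
\begin{equation}
k_{j+1}=Mk_j+f_j(k_j),\qquad
f_j(k)\doteq F_{X_j}(\bar h_j+k)-F_N(\bar h_j)-Mk.\label{k equation}
\end{equation}
By Lemma \ref{lem local} and $F_X(0)=0$, we have
$\|f_j(0)\|\leq C\eta\e^{-2\alpha j}$. On the ball $\|k\|\leq\e^{-\alpha j}$,
the map $f_j$ is Lipschitz with constant $C(\eta+\e^{-\alpha j})$.

Equip sequences $k=(k_j)_{j_0\leq j\leq J}$ of self-adjoint matrices with the
norm $\|k\|_\alpha\doteq\max_j\e^{\alpha j}\|k_j\|$. On the unit ball, define
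\[
(\mathcal Tk)_j\doteq\sum_{l=j_0}^{j-1}M^{j-1-l}\Pi_+f_l(k_l)
-\sum_{l=j}^{J-1}M^{j-1-l}\Pi_-f_l(k_l).
\]
A fixed point of $\mathcal T$ solves (\ref{k equation}). By
(\ref{dichotomy}), in both sums
$\e^{\alpha j}\|M^{j-1-l}\Pi_\pm\|\leq C\e^{(\alpha+\beta)l}$. Since
$\beta\leq\alpha/2$, we get $\|\mathcal T0\|_\alpha\leq C\eta$, and the
Lipschitz constant of $\mathcal T$ is at most
\[
C\sum_{l=j_0}^{J-1}\e^{\beta l}\left(\eta+\e^{-\alpha l}\right)
\leq C\left(\eta^{1/2}+\e^{-\alpha j_0/2}\right).
\]
Here $C$ does not depend on $j_0$. We now fix $j_0$, and then $\eta_0$, so
that $\mathcal T$ is a $1/2$-contraction of the unit ball. Its fixed point
satisfies $\|k\|_\alpha\leq C\eta$. In particular, for small $\eta$,
\[
\|h_J\|\leq C\e^{-2\alpha J}+C\eta\e^{-\alpha J}\leq\eta^A .
\]

\step{3} Set $u_{j_0}\doteq\bar u_{j_0}$, and define $u_j$ and the orbit
$Y_j$, $j_0\leq j\leq J$, as in (\ref{recursion}). By Lemma \ref{lem local}
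(ii), $\|u_J-\bar u_J\|\leq CJ\eta$, and so $\|u_J-\one\|\leq CJ\eta$.
Moreover, $\|Y_{j_0}-\Psi^{j_0}(G)\|\leq C\eta$.

Let $\|Z\|\leq r_*$ and $\delta\leq r_*/2$. By Lemma \ref{lem local} (i) and
the contraction principle, every matrix within distance $\delta$ of $\Psi(Z)$
has a preimage within distance $2\delta$ of $Z$. Using this $j_0$ times, we
find $G''$ with $\Psi^{j_0}(G'')=Y_{j_0}$ and $\|G''-G\|\leq C\eta$. Since
$CJ\eta\leq\eta^{1/2}$ for small $\eta$, the assertion holds with
$G'\doteq u_J^*G''u_J$ and $h\doteq h_J$.
\end{proof}

\subsection{Slow Orbits from Second Quantization}

Let $\mathcal F_n$ be the symmetric subspace of $(\mathbb C^2)^{\otimes n}$,
that is, the $n$-particle sector of the bosonic Fock space over $\mathbb C^2$.
It has dimension $n+1$. For $g,A\in\M_2$, let $\Gamma(g)$ and $\dd\Gamma(A)$
be the restrictions to $\mathcal F_n$ of $g^{\otimes n}$ and
$A\boxplus\dots\boxplus A$. Both maps preserve adjoints, $\Gamma$ preserves
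products, $\dd\Gamma$ preserves commutators, and
$\Gamma(\e^A)=\e^{\dd\Gamma(A)}$. It follows in both cases that
\begin{equation}
\gamma(\dd\Gamma(A))=\Gamma(\gamma(A)),\qquad
\Psi(\dd\Gamma(A))=\dd\Gamma(\Psi(A)).\label{quantization}
\end{equation}
With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, define
\[
L_a\doteq n^{-1}\dd\Gamma(\sigma_a),\qquad
Z_n\doteq\sqrt{1-n^{-2}}\,L_3+iL_2 .
\]
The eigenvalues of $L_a$ are $-1,-1+2/n,\dots,1$.

\begin{lemma}[Slow collapse of $Z_n$]\label{lem slow}\mbox{}\newline
For all sufficiently large $n$ and all $\epsilon\in\{0\}\cup[1/n,1]$:
\begin{enumerate}
\item[\emph{(i)}] $\|\Psi^j(\epsilon Z_n)-\epsilon Z_n\|\leq Kj/n$ for all
$j\geq0$.
\item[\emph{(ii)}] For $j=n^7$, one has
$\Psi^j(\epsilon Z_n)=g\,(i\epsilon n^{-1}L_2)\,g^{-1}$ with
$\|g-\one\|\leq\e^{-\sqrt n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\epsilon Z_n=\dd\Gamma(A)$ with
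$A\doteq\epsilon n^{-1}(\sqrt{1-n^{-2}}\,\sigma_3+i\sigma_2)$ and
$\|A\|\leq2/n$. Since $\|\dd\Gamma(\cdot)\|\leq n\|\cdot\|$, Assertion (i)
follows from (\ref{quantization}) and Lemmata \ref{lem transport} and
\ref{lem local} (i).

For (ii), assume $\epsilon\geq1/n$. By a reflection we mean a real symmetric
traceless $\sigma\in\M_2$ with $\sigma^2=\one$. Reflections anticommute with
the real matrix $I\doteq i\sigma_2$. For $\phi\in(0,1/2]$ and $s\geq0$,
consider the matrices
\begin{equation}
\e^{s\sigma/2}(\phi I)\e^{-s\sigma/2}=aI+b\,\sigma I,\qquad
a\doteq\phi\cosh s,\quad b\doteq\phi\sinh s.\label{hyperbola}
\end{equation}
The matrix $A$ has this form, with $\phi=\epsilon n^{-2}$ and $\cosh s=n$. At
real traceless matrices, $V_t$ and $\gamma$ take values in $SL_2(\mathbb R)$.
Each element of this group is the product of some $\e^{s'\sigma'/2}$ and a
rotation, and rotations commute with $I$. So both evolutions preserve the form
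(\ref{hyperbola}) and the value of $\phi$. We claim that one application of
$\Psi$ changes $s$ into $s'$ with
\begin{equation}
\tanh s'=|m(2i\phi)|\tanh s.\label{tanh}
\end{equation}

In Case F, the cyclicity of the trace gives
\begin{equation}
\partial_t\|T_t\|_2^2=-2\|[T_t^*,T_t]\|_2^2.\label{energy}
\end{equation}
For (\ref{hyperbola}) this reads $\partial_t(a^2+b^2)=-32a^2b^2$. As
$a^2-b^2=\phi^2$ is constant, $\partial_t\ln(b/a)=-8\phi^2$, which is
(\ref{tanh}).

In Case A, use (\ref{mean}) with $S=\e^{\phi I}$, $P=\one$ and
$H=\e^{s\sigma}$. The matrix $R$ has eigenvalues $\e^{\pm s'}$. By the
Cayley--Hamilton theorem, the square root of a positive $Q\in\M_2$ with
$\det Q=1$ is proportional to $\one+Q$. Applied to
$Q=H^{-1/2}S^*HSH^{-1/2}$, this shows that $R$ is proportional to
\[
H+S^*HS=2\cosh s\,\one+2\cos\phi\,\sinh s\;\sigma S .
\]
Since $\sigma S$ is a reflection, $\tanh s'=\cos\phi\tanh s$, which is again
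(\ref{tanh}).

Finally, $\phi\geq n^{-3}$. By (\ref{symbol}) and (\ref{tanh}), after $n^7$
steps we have $\tanh s\leq\e^{-n/5}$. The matrix
$g\doteq\Gamma(\e^{s\sigma/2})$ satisfies $\|g-\one\|\leq\e^{ns/2}-1$, and
$\dd\Gamma(\phi I)=i\epsilon n^{-1}L_2$.
\end{proof}

We also need a normal matrix close to $Z_n$. Kachkovskiy and Safarov
\cite{KS} proved that any two self-adjoint matrices $A,B$ lie within distance
$K\|[A,B]\|^{1/2}$ of two commuting self-adjoint matrices. Since
$\|[L_a,L_b]\|\leq2/n$, there are commuting self-adjoint operators
$\tilde L_2,\tilde L_3$ on $\mathcal F_n$ with
\begin{equation}
\|\tilde L_2-L_2\|+\|\tilde L_3-L_3\|\leq Kn^{-1/2}.\label{rounding}
\end{equation}
Moreover, $L_1^2+L_2^2+L_3^2=(1+2/n)\one$, and the mixed moments of
$(L_1,L_2,L_3)$ are invariant under rotations. As $n\to\infty$, they therefore
converge to the moments of the uniform measure on the unit sphere of
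$\mathbb R^3$. This is the usual classical limit of a spin \cite{Lieb}. From
(\ref{rounding}) we obtain:
\begin{enumerate}
\item[(S)] The law of $(\tilde L_3,\tilde L_2)$ is supported in a disc of
radius $1+o(1)$ about $0$. It converges weakly to the law of two coordinates
of a uniform point on the unit sphere of $\mathbb R^3$.
\end{enumerate}

\subsection{Construction of a Divergent Orbit}

Fix $\varrho\in(0,r_*/3]$. Let $\mathbb B_r\subseteq\mathbb R^3$ be the ball
of radius $r$ about $0$, and let $|\cdot|$ denote the volume. An
\emph{$\ell$-cube} is any translate of $[0,\ell)^3$. We use two standard
facts. First, three orthonormal coordinates of a uniform point on the sphere
of radius $r$ in $\mathbb R^5$ are uniformly distributed in $\mathbb B_r$.
Second, if probability measures converge weakly to an absolutely continuous
one, then the measures of $\ell$-cubes converge uniformly (P\'olya's theorem).

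An \emph{$(r,\ell)$-configuration} is a quadruple $(G,N,e,\xi)$ of matrices
such that:
\begin{enumerate}
\item[(C1)] $(G,N)$ is a regular pair.
\item[(C2)] $e\neq0$ is an orthogonal projection, $\xi=\xi^*$,
$\|\xi\|\leq\varrho$, and $N,e,\xi$ commute.
\item[(C3)] The law $\nu$ of $(N,\xi)$ on the range of $e$ satisfies
$\nu(Q)\geq|Q|/|\mathbb B_r|$ for every $\ell$-cube
$Q\subseteq\mathbb B_{r-10\ell}$.
\end{enumerate}
We attach to it the matrices
\[
W\doteq e(\im N+i\xi),\qquad E\doteq(\one-e)N,
\]
so that $\im N=\re W+\im E$. The next proposition prolongs the orbit of $G$ in
such a way that $W$ turns by an angle $\theta$.

\begin{proposition}[Inductive step]\label{prop step}\mbox{}\newline
Let $r\in[\varrho/2,\varrho]$, $\theta\in(0,1/10]$ and $j_*\in\mathbb N$. Let
$\ell\leq\varrho/100$ be an integer power of $2$, and put
$r'\doteq r-12\ell$. Let $(G,N,e,\xi)$ be an $(r,\ell)$-configuration in
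$\M_d$ with $\|G\|+3\ell\leq2\varrho$. Then, for some $k$, there is an
$(r'\cos\theta+\ell,\ell/2)$-configuration $(G',N',e',\xi')$ in
$\M_d\otimes\M_{2^k}$ such that
\begin{gather}
\|\Psi^j(G')-\Psi^j(G)\|\leq3\ell,\qquad0\leq j\leq j_*,\label{past}\\
\|W'-\e^{i\theta}\cos\theta\,W\|_2\leq30\sqrt{\ell\varrho},\qquad
\|E'-E\|_2\leq30\sqrt{\ell\varrho}.\label{turn}
\end{gather}
\end{proposition}

\begin{proof}
Let $n\to\infty$ through powers of $2$. The symbols $O(\cdot)$ and $o(\cdot)$
refer to this limit, with the data of the proposition fixed. For matrices they
refer to the operator norm. We write $\lfloor\cdot\rfloor_n$ for the operation
of rounding real and imaginary parts down to $n^{-1}\mathbb Z$.

\step{1} We define the slow orbit. Put
\[
q\doteq(1-13\ell/r)^3,\qquad
P\doteq\left\lfloor q\,\mathrm{rank}(e)\,n^2/(n+1)\right\rfloor .
\]
Let $(y_1,\dots,y_5)$ be a uniform point on the sphere of radius $r'$ in
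$\mathbb R^5$. As $P\to\infty$, we can choose points $z_1,\dots,z_P$ with
$|z_p|\leq r'$ whose empirical measure converges to the law of $y_1+iy_2$. Set
\[
R_p\doteq\sqrt{r'^2-|z_p|^2},\qquad c_p\doteq\lfloor z_p\cos\theta\rfloor_n,
\qquad\epsilon_p\doteq\lfloor R_p\sin\theta\rfloor_n .
\]
On $\mathcal K\doteq\bigoplus_{p=1}^P\mathcal F_n$, define
\begin{gather*}
X^\circ\doteq\bigoplus_p(c_p+\epsilon_pZ_n),\qquad
N^\circ\doteq\bigoplus_p(c_p+i\epsilon_pn^{-1}L_2),\qquad
\xi^\circ\doteq\bigoplus_p\cos\theta\,R_pL_2,\\
\tilde X\doteq\bigoplus_p\left(\cos\theta\,z_p
+\sin\theta\,R_p(\tilde L_3+i\tilde L_2)\right),\qquad
\tilde\xi\doteq\bigoplus_p\left(\cos\theta\,R_p\tilde L_2
-\sin\theta\,\im z_p\right).
\end{gather*}
Each of $(N^\circ,\xi^\circ)$ and $(\tilde X,\tilde\xi)$ is a pair of exactly
commuting normal matrices. Note that
$\im\tilde X+i\tilde\xi=\e^{-i\theta}\bigoplus_p(\im z_p+iR_p\tilde L_2)$.
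Hence (\ref{rounding}) gives
\begin{align}
X^\circ&=\tilde X+O(n^{-1/2}),\label{near normal}\\
\im N^\circ+i\xi^\circ
&=\e^{i\theta}\cos\theta\,(\im\tilde X+i\tilde\xi)+O(n^{-1/2}).
\label{rotation}
\end{align}

Given $(y_1,y_2)$, the point $(y_3,y_4,y_5)$ is uniform on a two-dimensional
sphere. By (S), the law $\tilde\nu$ of $(\tilde X,\tilde\xi)$ thus converges
to that of
\[
(y_1\cos\theta+y_3\sin\theta,\ y_2\cos\theta+y_4\sin\theta,\
y_4\cos\theta-y_2\sin\theta),
\]
which is uniform on $\mathbb B_{r'}$. Also, $\tilde\nu$ is supported in
$\mathbb B_{r'+o(1)}$. In the same way, the law of $(N^\circ,\xi^\circ)$
converges to that of $(y_1,y_2,y_4)\cos\theta$, which is uniform on
$\mathbb B_{r'\cos\theta}$.

For large $n$, any $\ell$-cube meeting the support of $\tilde\nu$ lies in
$\mathbb B_{r-10\ell}$. Since $q/|\mathbb B_{r'}|<1/|\mathbb B_r|$, we infer
from (C3) that, for large $n$ and \emph{every} $\ell$-cube $Q$,
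\begin{equation}
\dim(\mathcal K)\,\tilde\nu(Q)\leq n^2\,\mathrm{rank}(e)\,\nu(Q).
\label{counting}
\end{equation}

\step{2} We place the slow orbit near a translate of $N$. Let $\Lambda$ be the
diagonal matrix of size $(\ell n)^2$ with eigenvalues $(a+ib)/n$, where
$a,b\in\{0,\dots,\ell n-1\}$. On
$\mathbb C^d\otimes\mathbb C^{n^2}\otimes\mathbb C^{(\ell n)^2}$, set
\[
\mathbf G\doteq G\boxplus(\one\otimes\Lambda),\qquad
\mathbf N\doteq N\boxplus(\one\otimes\Lambda).
\]
By (R1), this pair is regular with constants independent of $n$.

Partition $\mathbb R^3$ into boxes which are translates of
$[0,1/n)^2\times[0,\ell)$. For each box $D$, the translates $D-(\lambda,0)$ by
the eigenvalues $\lambda$ of $\Lambda$ tile an $\ell$-cube $Q$. So the
left-hand side of (\ref{counting}) is the number of joint eigenvalues of
$(\tilde X\boxplus\Lambda,\tilde\xi\otimes\one)$ in $D$. The right-hand side
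is the corresponding number for $(\mathbf N,\xi)$ on the range of
$e\equiv e\otimes\one$. Consequently, there is an isometry $v$ from
$\mathcal K\otimes\mathbb C^{(\ell n)^2}$ into the range of $e$ which maps an
orthonormal joint eigenbasis of the first pair to joint eigenvectors of the
second, with eigenvalues in the same box. The projection
$e_1\doteq vv^*\leq e$ commutes with $\mathbf N$ and $\xi$, and
\begin{equation}
\|v(\tilde X\boxplus\Lambda)v^*-e_1\mathbf N\|\leq2/n,\qquad
\|v(\tilde\xi\otimes\one)v^*-e_1\xi\|\leq\ell.\label{matching}
\end{equation}
Furthermore, $\tau(e_1)=(q+o(1))\tau(e)$ and $1-q\leq78\ell/\varrho$. Thus,
for large $n$,
\begin{equation}
\|e-e_1\|_2\leq9\sqrt{\ell/\varrho}.\label{loss}
\end{equation}
Now define $\xi_1\doteq v(\xi^\circ\otimes\one)v^*$ and
\[
X\doteq v(X^\circ\boxplus\Lambda)v^*+(\one-e_1)\lfloor\mathbf N\rfloor_n,
\qquad
N_1\doteq v(N^\circ\boxplus\Lambda)v^*+(\one-e_1)\lfloor\mathbf N\rfloor_n .
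\]

\step{3} We join the orbits of $\mathbf G$ and $X$. By (\ref{near normal})
and (\ref{matching}), $X=\mathbf N+O(n^{-1/2})$. Up to a unitary conjugation,
$X$ is a direct sum of scalars and of blocks $c_p+\lambda+\epsilon_pZ_n$.
Lemma \ref{lem slow} (i) then shows that the hypothesis of Proposition
\ref{prop connect} holds for large $n$ with $\eta=n^{-1/3}$. Taking $A=60$, we
obtain $G'$, $h$ and $J\leq n^{1/3}$ with
\[
\|G'-\mathbf G\|\leq n^{-1/6},\qquad\|h\|\leq n^{-20},\qquad
\Psi^J(G')=\e^h\Psi^J(X)\e^{-h}.
\]
Since $\|\Lambda\|\leq2\ell$, Inequality (\ref{past}) follows for large $n$
from (\ref{translation}) and Lemma \ref{lem local} (i). In particular,
$\|G'\|\leq2\varrho\leq r_*$.

Run (\ref{recursion}) from $h_J=h$ and $u_J=\one$. By the conserved inequality
(\ref{max principle}), $\|h_j\|\leq n^{-20}$ for \emph{all} $j\geq J$. Hence
$\|u_{j+1}-u_j\|\leq Kn^{-20}$. Together with Lemma \ref{lem slow} (ii), this
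gives
\[
\Psi^{n^7}(G')=gN_1g^{-1},\qquad\|g-\one\|=O(n^{-13}).
\]
The normal matrix $N_1$ has size at most $dn^4$, and its eigenvalues lie in
$n^{-3}(\mathbb Z+i\mathbb Z)$. By Lemma \ref{lem gap} with $\kappa=n^{-3}$,
and by (R2), there is a unitary $u=\one+O(n^{-3})$ such that $(G',uN_1u^*)$ is
regular. We set
\[
N'\doteq uN_1u^*,\qquad e'\doteq ue_1u^*,\qquad\xi'\doteq u\xi_1u^* .
\]
Conditions (C1) and (C2) hold by construction.

\step{4} The law of $(N',\xi')$ on the range of $e'$ is that of
$(N^\circ\boxplus\Lambda,\xi^\circ\otimes\one)$. It converges to the
convolution of the uniform measures on $\mathbb B_{r'\cos\theta}$ and on
$[0,\ell]^2\times\{0\}$. On $\mathbb B_{r'\cos\theta-2\ell}$, this convolution
has the constant density
$1/|\mathbb B_{r'\cos\theta}|>1/|\mathbb B_{r'\cos\theta+\ell}|$. The new
condition (C3) only involves cubes inside $\mathbb B_{r'\cos\theta-4\ell}$, so
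it holds for large $n$.

Finally, (\ref{rotation}), (\ref{matching}) and $\|\im\Lambda\|\leq\ell$ imply
\[
\|W'-\e^{i\theta}\cos\theta\,e_1W\|\leq4\ell+o(1),\qquad
\|E'-(\one-e_1)N\|\leq2\ell+o(1).
\]
Since $W=eW$, $\|W\|\leq3\varrho$ and $\|N\|\leq2\varrho$, these bounds and
(\ref{loss}) yield (\ref{turn}).
\end{proof}

\begin{theorem}[A divergent orbit in the CAR algebra]\label{thm divergent}
\mbox{}\newline
For every $\varrho\in(0,r_*/3]$, there are $G$ and $x=x^*$ in $\mathfrak A$
with $\|G\|\leq2\varrho$, $\|x\|\leq1$ and
\[
\liminf_{j\to\infty}\im\tau(x\Psi^j(G))\leq-\frac\varrho8,\qquad
\limsup_{j\to\infty}\im\tau(x\Psi^j(G))\geq\frac\varrho8 .
\]
\end{theorem}

\begin{proof}
Let $\ell_0\leq10^{-9}\varrho$ be an integer power of $2$, and let
$r_0\doteq\varrho$. For $k\geq0$, put
\[
\ell_k\doteq2^{-k}\ell_0,\qquad\theta_k\doteq\frac1{k+10},\qquad
r_{k+1}\doteq(r_k-12\ell_k)\cos\theta_k+\ell_k .
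\]
Since $\sum_k\theta_k^2\leq1/9$, we have $r_k\in[\varrho/2,\varrho]$ and
$a_k\doteq\prod_{l<k}\cos\theta_l\geq17/18$. Set
$\Theta_k\doteq\sum_{l<k}\theta_l$.

\step{1} Choose diagonal matrices $N_0$ and $\xi_0=\xi_0^*$, of size a power
of $2$, whose law is supported in $\mathbb B_{\varrho-\ell_0}$ and is weakly
close to the uniform measure on this ball. If it is close enough, then
$(G_0,N_0,e_0,\xi_0)\doteq(N_0,N_0,\one,\xi_0)$ is an
$(r_0,\ell_0)$-configuration. A coordinate has mean square $r^2/5$ on
$\mathbb B_r$, so we can also ensure that
\[
\tau(x\im N_0)\geq\varrho/6,\qquad x\doteq\varrho^{-1}\im N_0 .
\]

Given the $k$-th configuration, pick $j_k>j_{k-1}$ (with $j_{-1}\doteq0$) such
that $\|\Psi^{j_k}(G_k)-N_k\|\leq\ell_k$. Apply Proposition \ref{prop step}
with $\theta=\theta_k$ and $j_*=j_k$ to get the next configuration. By
(\ref{past}) at $j=0$, $\|G_k\|+3\ell_k\leq\varrho+6\ell_0\leq2\varrho$, so
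the induction continues indefinitely. For the same reason, $G_k$ converges in
norm to some $G\in\mathfrak A$ with $\|G\|\leq2\varrho$. Summing (\ref{past})
over all later steps and using the norm continuity of $\Psi$, we get
\begin{equation}
\|\Psi^{j_k}(G)-N_k\|\leq7\ell_k,\qquad k\geq0.\label{visits}
\end{equation}

\step{2} Note that $E_0=0$ and
$\sum_k30\sqrt{\ell_k\varrho}\leq103\sqrt{\ell_0\varrho}$. Hence (\ref{turn})
gives
\[
\|W_k-a_k\e^{i\Theta_k}W_0\|_2+\|E_k\|_2\leq206\sqrt{\ell_0\varrho}.
\]
Combining this with (\ref{visits}) and $\im N_k=\re W_k+\im E_k$, we arrive at
\[
\left\|\im\Psi^{j_k}(G)
-a_k\left(\cos\Theta_k\,\im N_0-\sin\Theta_k\,\xi_0\right)\right\|_2
\leq\frac\varrho{100},\qquad k\geq0 .
\]
As $\theta_k\to0$ and $\Theta_k\to\infty$, the angles $\Theta_k$ accumulate at
both $0$ and $\pi$ modulo $2\pi$. The theorem follows from
$\im\tau(xA)=\tau(x\im A)$ and
$\frac{17}{18}\cdot\frac16-\frac1{100}>\frac18$.
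\end{proof}

\subsection{Asymptotics -- Convergence of the Moments}

We use the following known results for $A,B,T$ in a $\mathrm{II}_1$ factor and
$p>0$:
\begin{itemize}
\item $\mu_{AB}=\mu_{BA}$, and $\int|w|^p\dd\mu_T\leq\tau(|T|^p)$ (Weyl's
inequality). See \cite{Brown}.
\item $\tau(|AB|^{p/2})^2\leq\tau(|A|^p)\,\tau(|B|^p)$ (H\"older's
inequality). See \cite{FK}.
\item The sequence $|T^n|^{1/n}$ converges strongly to an operator whose
distribution is the image of $\mu_T$ under $w\mapsto|w|$. See
\cite[Theorem 8.1]{HS}. In particular,
\begin{equation}
\lim_{n\to\infty}\tau(|T^n|^{2/n})=\int|w|^2\dd\mu_T(w).\label{HS limit}
\end{equation}
\end{itemize}
The argument below is modelled on the proofs of the spectral radius formula
for Aluthge iterates \cite{Yamazaki,Wang}.

\begin{proposition}[Limit of the $*$-moments]\label{prop law}\mbox{}\newline
Let $T\in\mathcal M$, and let $T_t$ stand for $\Phi_t(T)$, $t\geq0$, or for
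$\Delta^t(T)$, $t\in\mathbb N$. As $t\to\infty$, the $*$-moments of $T_t$
converge to those of a normal operator with distribution $\mu_T$.
\end{proposition}

\begin{proof}
In both cases, $\|T_t\|\leq\|T\|$ and $\mu_{T_t}=\mu_T$. Take $t_k\to\infty$,
and let $N$ be the class of $(T_{t_k})_k$ in a tracial ultrapower of
$\mathcal M$. It suffices to show that $N$ is normal and that $\mu_N=\mu_T$.

\step{1} For the flow, (\ref{energy}) shows that the Lipschitz function
$t\mapsto\|[T_t^*,T_t]\|_2^2$ is integrable, so it tends to zero. For the
Aluthge transform, $\|\Delta(T)\|_2^2=\tau(|T||T^*|)$, and hence
\[
\|T_t\|_2^2-\|T_{t+1}\|_2^2=\tfrac12\left\||T_t|-|T_t^*|\right\|_2^2 .
\]
The left-hand side is summable. In both cases, $N$ is normal.

\step{2} We claim that $\tau(|T_t^n|^p)$ is non-increasing in $t$, for
$n\in\mathbb N$ and $p\in(0,1]$. For the Aluthge transform, write $T=U|T|$
with $U$ unitary, and put $A\doteq|T|$ and $B\doteq T^{n-1}U$. Then
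\[
\Delta(T)^n=A^{1/2}BA^{1/2},\qquad BA=T^n,\qquad AB=U^*T^nU .
\]
The positive operator $|\Delta(T)^n|^2$ has the same Brown measure as
$(BA)^*AB$. The inequalities of Weyl and H\"older thus give
$\tau(|\Delta(T)^n|^p)\leq\tau(|T^n|^p)$.

For the flow, let $s>0$, $S\doteq sT_t^n$ and $C\doteq[T_t^*,T_t]$, so that
$\partial_tS=[C,S]$. The orthogonal projection $\Pi\in\M_2(\mathcal M)$ onto
the graph of $S$ has diagonal entries $(\one+S^*S)^{-1}$ and
$\one-(\one+SS^*)^{-1}$. Its range is invariant under $Z\doteq T_t\oplus T_t$.
Let $\mathrm{Tr}$ be the sum of the traces of the diagonal entries, and let
$D\doteq\Pi Z(\one-\Pi)$. Since $\tau(C)=0$,
\begin{align*}
\partial_t\tau(\ln(\one+S^*S))
&=2\tau\left(C(\one+S^*S)^{-1}-C(\one+SS^*)^{-1}\right)\\
&=2\,\mathrm{Tr}(\Pi[Z^*,Z])=-2\,\mathrm{Tr}(DD^*)\leq0 .
\end{align*}
The claim follows, because $y^p$ is a fixed positive multiple of
$\int_0^\infty\ln(1+s^2y^2)s^{-p-1}\dd s$ for $y\geq0$.

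\step{3} By Steps 1 and 2,
$\|N\|_2^2=\tau(|N^n|^{2/n})\leq\tau(|T^n|^{2/n})$ for $n\geq2$. By
(\ref{HS limit}),
\begin{equation}
\int|w|^2\dd\mu_N\leq\int|w|^2\dd\mu_T.\label{second moment}
\end{equation}
For $\delta>0$ and all $t$, we have
$\tau(\ln(|T_t-z|+\delta))\geq\tau(\ln|T-z|)$. Passing to $N$ and letting
$\delta\to0$ gives $\tau(\ln|N-z|)\geq\tau(\ln|T-z|)$ for all $z$.

Take $R>\|T\|$. For $|w|\leq R$, the integral of $\ln|w-z|$ over the disc
$|z|\leq R$ equals $\pi|w|^2/2$ plus a constant. By (\ref{brown}) and
(\ref{second moment}), the two potentials must then coincide almost everywhere
on this disc. Taking Laplacians yields $\mu_N=\mu_T$.
\end{proof}

\subsection{Illustration of the Mechanism on Scalar Variables}

This last subsection is a comment and is not used in the proofs. On the unit
sphere of $\mathbb R^5$ with its uniform measure, consider the random
variables
\[
\zeta_\Theta\doteq(y_1+iy_2)\cos\Theta-(y_3+iy_4)\sin\Theta,\qquad
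\Theta\in\mathbb R .
\]
They satisfy
$\mathbb E[\zeta_\Theta\mid\zeta_{\Theta+\theta}]
=\cos\theta\,\zeta_{\Theta+\theta}$. Such a conditional expectation moves the
variable by an amount of order $\theta$, but it only costs an energy of order
$\theta^2$. If $\sum_k\theta_k=\infty$ and $\sum_k\theta_k^2<\infty$, the
successive conditional expectations turn forever. This effect is well known to
underlie divergent products of projections \cite{KP}.

The slow orbit of Proposition \ref{prop step} performs one such conditional
expectation, in the limit of a large spin. The limit matrix still commutes
with $L_2$, which represents the imaginary part of the variable that has just
been averaged out. That variable is stored in $\xi$ and used again at the next
step. For this reason the successive displacements are not orthogonal, and the
finiteness of the energy dissipated in (\ref{energy}) does not force
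convergence.

\begin{thebibliography}{99}

\bibitem{Aluthge} A. Aluthge, On $p$-hyponormal operators for $0<p<1$,
\emph{Integral Equations Operator Theory} \textbf{13} (1990) 307--315.

\bibitem{APS1} J. Antezana, E. R. Pujals and D. Stojanoff, Convergence of the
iterated Aluthge transform sequence for diagonalizable matrices,
\emph{Adv. Math.} \textbf{216} (2007) 255--278.

\bibitem{APS2} J. Antezana, E. R. Pujals and D. Stojanoff, The iterated
Aluthge transforms of a matrix converge, \emph{Adv. Math.} \textbf{226}
(2011) 1591--1620.

\bibitem{BB} V. Bach and J.-B. Bru, Rigorous foundations of the
Brockett--Wegner flow for operators, \emph{J. Evol. Equ.} \textbf{10} (2010)
425--442.

\bibitem{BBmemo} V. Bach and J.-B. Bru, Diagonalizing quadratic bosonic
operators by non-autonomous flow equations, \emph{Mem. Amer. Math. Soc.}
\textbf{240} (2016), no. 1138.

\bibitem{Brockett} R. W. Brockett, Dynamical systems that sort lists,
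diagonalize matrices, and solve linear programming problems,
\emph{Linear Algebra Appl.} \textbf{146} (1991) 79--91.

\bibitem{Brown} L. G. Brown, Lidskii's theorem in the type II case, in
\emph{Geometric Methods in Operator Algebras (Kyoto, 1983)}, Pitman Res. Notes
Math. Ser. \textbf{123} (1986) 1--35.

\bibitem{BM} J.-B. Bru and N. M\'etraud, Non-linear operator-valued elliptic
flows with application to quantum field theory, arXiv preprint (2023).

\bibitem{CJL} M. Ch\=o, I. B. Jung and W. Y. Lee, On Aluthge transforms of
$p$-hyponormal operators, \emph{Integral Equations Operator Theory}
\textbf{53} (2005) 321--329.

\bibitem{DS} K. Dykema and H. Schultz, Brown measure and iterates of the
Aluthge transform for some operators arising from measurable actions,
\emph{Trans. Amer. Math. Soc.} \textbf{361} (2009) 6583--6593.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of
$\tau$-measurable operators, \emph{Pacific J. Math.} \textbf{123} (1986)
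269--300.

\bibitem{Haagerup} U. Haagerup, Spectral decomposition of all operators in a
$\mathrm{II}_1$-factor which is embeddable in $R^\omega$, unpublished lecture
notes, MSRI (2001).

\bibitem{HS} U. Haagerup and H. Schultz, Invariant subspaces for operators in
a general $\mathrm{II}_1$-factor, \emph{Publ. Math. Inst. Hautes \'Etudes
Sci.} \textbf{109} (2009) 19--111.

\bibitem{Izumi} M. Izumi, A family of matrix flows converging to normal
matrices, arXiv:2602.11837 (2026).

\bibitem{JKP} I. B. Jung, E. Ko and C. Pearcy, Aluthge transforms of
operators, \emph{Integral Equations Operator Theory} \textbf{37} (2000)
437--448.

\bibitem{KS} I. Kachkovskiy and Yu. Safarov, Distance to normal elements in
$C^*$-algebras of real rank zero, \emph{J. Amer. Math. Soc.} \textbf{29}
(2016) 61--80.

\bibitem{KP} E. Kopeck\'a and A. Paszkiewicz, Strange products of projections,
\emph{Israel J. Math.} \textbf{219} (2017) 271--286.

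\bibitem{Lieb} E. H. Lieb, The classical limit of quantum spin systems,
\emph{Comm. Math. Phys.} \textbf{31} (1973) 327--340.

\bibitem{Wang} D. Wang, Heinz and McIntosh inequalities, Aluthge
transformation and the spectral radius, \emph{Math. Inequal. Appl.}
\textbf{6} (2003) 121--124.

\bibitem{Wegner} F. Wegner, Flow-equations for Hamiltonians, \emph{Ann. Phys.
(Leipzig)} \textbf{506} (1994) 77--91.

\bibitem{Yamazaki} T. Yamazaki, An expression of spectral radius via Aluthge
transformation, \emph{Proc. Amer. Math. Soc.} \textbf{130} (2002) 1131--1137.

\end{thebibliography}

\end{document}
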